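\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\Ko}{K^\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\mb}{\medskip\noindent}
\newcommand{\gb}{\bigskip\noindent}
\newcommand{\dem}{\noindent{\bf Proof: }}
\newcommand{\findem}{\hfill$\square$}

\title{Existence results for undamped elastodynamics with a convex constraint on the strain and application to locking and strain-limiting materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the global existence of weak solutions for an elastic body whose linearized strain is confined to a smooth bounded convex set. There is no viscosity, the dimension and the bounded domain are arbitrary, and the data may be large. The initial strain lies strictly inside the constraint and the initial velocity is any square integrable field. The stress is integrable and the constitutive law holds pointwise. The energy balance is exact after an arbitrarily short initial layer, during which an arbitrarily small amount of energy is gained. The result covers Prager's locking materials, the wave equation with a gradient constraint and Rajagopal's strain-limiting bodies.
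\end{abstract}

\mb {\bf Key-words:} Hyperbolic variational inequalities ; Locking materials ; Strain-limiting elasticity ; Convex integration.

\mb {\bf MSC:} 35L86 ; 35L72 ; 74H20.

\section{Introduction}

In some materials the strain cannot leave a fixed bounded set, however large the stress is. W.~Prager \cite{Prager} modelled this behaviour by a unilateral constraint: a \emph{locking material} is elastic until its strain reaches the boundary of a convex set, where a reaction stress appears. In the \emph{strain-limiting} theory of K.R.~Rajagopal \cite{Raj,BMRS}, the stress is a function of the strain which blows up at that boundary.

\mb Both models lead to the following problem. Let $\Omega\subset\R^d$ be a bounded open set, $K$ a compact convex set of strains, and $W$ a convex energy density equal to $+\infty$ outside $K$. One seeks a displacement $u$, with linearized strain $e(u)$, and a stress $\sigma$ such that
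\begin{equation}\label{Pb}
\left\{
\begin{array}{ll}
\ddot u=\Div\sigma+f & \text{in }(0,T)\times\Omega,\\[4pt]
e(u)\in K,\quad \sigma\in\partial W(e(u)) & \text{in }(0,T)\times\Omega,\\[4pt]
u=0 & \text{on }(0,T)\times\partial\Omega,\\[4pt]
u(0)=u_0,\quad \dot u(0)=u_1.
\end{array}\right.
\end{equation}

\begin{rem}
A convex constraint on the velocity would give a monotone evolution. Here the constraint bears on the displacement. Approximate strains and stresses are then only weakly compact, and their limits need not satisfy the second line of (\ref{Pb}).
\end{rem}

\mb The static problem has been widely studied. For locking materials see G.~Duvaut and J.-L.~Lions \cite{DL}, F.~Demengel and P.~Suquet \cite{DeSu}, and the survey \cite{RS}. For strain-limiting bodies see \cite{BMRS,BBMS}. Even in statics, the stress may be only a measure.

\mb The existence question for hyperbolic inequalities with a convex constraint on the unknown goes back to J.-L.~Lions \cite{Lions}. M.~Schatzman \cite{Sc} answered it for finitely many degrees of freedom. For strain-limiting bodies, global solutions with large data were obtained by M.~Bul\'{\i}\v{c}ek, V.~Patel, Y.~\c{S}eng\"ul and E.~S\"uli \cite{BPSS} (see also \cite{Patel}), for a \emph{viscoelastic} law in which the stress determines $e(\dot u+\alpha u)$. Their compactness argument relies on the strain rate. A quasilinear hyperbolic equation from the same theory is considered in \cite{MHLM}, with emphasis on its discretization. To our knowledge, the existence of solutions to the undamped system (\ref{Pb}) for large data in several dimensions has remained open for both models. The same lack of compactness is discussed in \cite[Section 3.3]{BKS} for unconstrained quasilinear equations.

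\gb {\bf The framework}

\mb We treat two cases together.
\begin{itemize}
\item In the \emph{vector case}, $m=d$, $\M$ is the space of symmetric $d\times d$ matrices, $e(u)=\frac12(\nabla u+\nabla u^T)$ and $a\odot\xi=\frac12(a\otimes\xi+\xi\otimes a)$.
\item In the \emph{scalar case}, $m=1$, $\M=\R^{1\times d}$, $e(u)=\nabla u$ and $a\odot\xi=a\xi^T$.
\end{itemize}
The Euclidean product of $\M$ is written $F:G$. We set $H=L^2(\Omega,\R^m)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and we write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. By the inequalities of Korn and Poincar\'e, $V=H^1_0(\Omega,\R^m)$ can be normed by $\|e(u)\|_2$. We also set
$$V_\infty=\{\varphi\in V,\ e(\varphi)\in L^\infty\},\qquad Q=(0,T)\times\Omega .$$

\mb The set of admissible strains is $K=\{g\le1\}$, with interior $\Ko=\{g<1\}$, where
\begin{equation}\tag{A1}\label{A1}
g:\M\to\R\text{ is convex, positively $1$-homogeneous, and positive and $C^2$ on }\M\setminus\{0\}.
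\end{equation}
Thus $K$ is any convex body with $C^2$ boundary and with $0$ in its interior. The field $n=\nabla(g^2/2)=g\nabla g$ is Lipschitz on $\M$, and it is an outer normal on $\partial K$. The energy density is
$$W(F)=W_0(F)+\int_0^{g(F)}r\beta(r)\,dr\qquad(F\in K),$$
where
\begin{equation}\tag{A2}\label{A2}
W_0:\M\to[0,\infty)\text{ is convex and $C^1$, and $\nabla W_0$ is Lipschitz on }K,
\end{equation}
\begin{equation}\tag{A3}\label{A3}
\beta:[0,1)\to[0,\infty)\text{ is continuous and nondecreasing.}
\end{equation}
Locking materials correspond to $\beta=0$, and strain-limiting bodies to $\beta(1^-)=\infty$. The function $W:K\to[0,\infty]$ is convex and continuous, and $\nabla W=\nabla W_0+\beta(g)n$ on $\Ko$. In terms of the closed set
$$\Gamma=\{(r,\beta(r)),\ 0\le r<1\}\cup\{(1,\lambda),\ \beta(1^-)\le\lambda<\infty\},$$
the graph of $\partial W$ is
$$\mathcal G=\{(F,\nabla W_0(F)+\lambda n(F)),\ (g(F),\lambda)\in\Gamma\}.$$
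On the data we assume
\begin{equation}\tag{A4}\label{A4}
f\in C([0,T],H),\qquad u_1\in H,\qquad u_0\in V,\qquad \esssup_\Omega g(e(u_0))<1.
\end{equation}

\mb A \emph{solution} of (\ref{Pb}) is a pair
$$u\in C([0,T],V)\cap C^1([0,T],H),\qquad\sigma\in C([0,T],L^1(\Omega,\M))$$
with $u(0)=u_0$ and $\dot u(0)=u_1$, such that $(e(u(t)),\sigma(t))\in\mathcal G$ almost everywhere in $\Omega$ for every $t$, and
\begin{equation}\label{eq:mom}
\forall\varphi\in V_\infty,\qquad\frac{d}{dt}(\dot u,\varphi)+\int_\Omega\sigma:e(\varphi)=(f,\varphi).
\end{equation}
Its energy and its energy balance are
$$E_u(t)=\frac12\|\dot u(t)\|^2+\int_\Omega W(e(u(t))),\qquad B_u(t)=E_u(t)-E_0-\int_0^t(f,\dot u),$$
where $E_0$ is the energy of $(u_0,u_1)$.

\gb {\bf Results}

\begin{thm}\label{thm}
Let $d\ge1$ and $T>0$, and assume (\ref{A1})--(\ref{A4}). Then Problem (\ref{Pb}) has infinitely many solutions. Moreover, for every $\eps>0$ there are a solution and a time $0<t_1<\min\{\eps,T\}$ such that
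$$0\le B_u\le\eps\ \text{ on }[0,T],\qquad B_u\text{ is constant on }[t_1,T],$$
and $\|u(t_1)-u_0\|_V+\|\dot u(t_1)-u_1\|\le\eps$.
\end{thm}

\begin{cor}\label{cor}
Let $f=0$. The data for which (\ref{Pb}) has a solution with constant energy on $[0,T]$ are dense in $\{u_0\in V,\ e(u_0)\in K\text{ a.e.}\}\times H$.
\end{cor}

\noindent The corollary follows by applying the theorem on $[0,T+1]$ to $((1-\eps)u_0,u_1)$ and taking $t_1$ as the new origin of time.

\begin{rem}
The solutions of Theorem \ref{thm} do gain some energy on $[0,t_1]$. We do not know whether $B_u\le0$ can be achieved for every datum, and we claim no local entropy inequality. The strict inequality in (\ref{A4}) cannot simply be removed in our class of solutions. Indeed, in the scalar case with $g=|\cdot|$ and $u_0=\operatorname{dist}(\cdot,\partial\Omega)$ on a ball, the constraint gives $u\le u_0$ and so forces $u_1\le0$.
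\end{rem}

\mb The proof has two parts. We first build an approximate motion by adding a small dry friction. The set of friction stresses contains a ball of $L^1$, so the strain has bounded variation in $L^\infty$, and the geometry need only be frozen on finitely many time intervals. Bounds of this type, drawn from an interior ball, are a known tool in nonsmooth dynamics, see \cite{MM,BL}.

We then remove the error by convex integration. We use laminates as in S.~M\"uller and V.~\v{S}ver\'ak \cite{MS}, and subsolutions with a prescribed energy as in C.~De Lellis and L.~Sz\'ekelyhidi \cite{DS}. E.~Wiedemann \cite{Wi} used this method as an existence tool for the Euler equations, and it was applied to unconstrained elastodynamics in \cite{KiKo,MQ}. Concentrating laminates and their link with $1$-homogeneous functions appear in \cite{CFM,KK}. The point specific to (\ref{Pb}) is that an arbitrary error in the stress can be converted into normal stresses near $\partial K$, at a cost proportional to its size. We prove this by a flux argument in the space of strains (Lemma \ref{lem:cascade}).

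Section \ref{sec:dem} derives Theorem \ref{thm} from three propositions, which are proved in Section \ref{sec:aux}. Section \ref{sec:model} returns to the mechanical models.

\section{Existence result}\label{sec:dem}

The proof of Theorem \ref{thm} takes six steps. We extend $f$ by $f(T)$ for $t\ge T$. Since $T$ can be increased, it is enough to construct the solution on $[0,T)$.

\gb {$\bullet$ \bf Step 1: Two measures of the error}

\mb Let $A\ge1$ be a constant depending only on $d,g,W_0,\beta$, to be fixed in Lemma \ref{lem:contr}. For $F\in\Ko$ and $S,\sigma\in\M$ we define
\begin{align}
c(F,S)&=\min_{\lambda\ge0}\ \big\{A\lambda(1-g(F))+|S-\lambda n(F)|\big\},\label{def:c}\\
D(F,\sigma)&=\min_{(r,\lambda)\in\Gamma,\ r\ge g(F)}\ \big\{A(1+\lambda)(r-g(F))+|\sigma-\nabla W_0(F)-\lambda n(F)|\big\}.\label{def:D}
\end{align}
The function $c$ measures the cost of an extra stress $S$, a normal stress being cheap near $\partial K$. The function $D$ measures how far $(F,\sigma)$ is from $\mathcal G$.

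\begin{lem}\label{lem:cD}
Both minima are attained. The functions $c$ and $D$ are continuous on $\Ko\times\M$ and $1$-Lipschitz in their second variable, and $c(F,\cdot)$ is sublinear. For $F,F'\in\Ko$,
\begin{equation}\label{eq:c}
c(F,S)\le|S|\le\frac{C\,c(F,S)}{1-g(F)},\qquad c(F',S)\le\Big(1+\frac{C|F'-F|}{1-g(F)}\Big)c(F,S),
\end{equation}
\begin{equation}\label{eq:Dc}
D(F,\nabla W(F)+S)\le\min\big\{|S|,\ c(F,S)+A\big(1+\beta(g(F))\big)\big\}.
\end{equation}
If $(F_j,\sigma_j)\to(F,\sigma)\in K\times\M$ and $D(F_j,\sigma_j)\to0$, then $(F,\sigma)\in\mathcal G$.
\end{lem}

\dem The function $c(F,\cdot)$ is sublinear and at most $|\cdot|$, so it is $1$-Lipschitz. The optimal $\lambda$ in (\ref{def:c}) satisfies $A\lambda\le c(F,S)/(1-g(F))$. As $g$ and $n$ are Lipschitz, this gives (\ref{eq:c}) and the continuity of $c$.

For each $\lambda\ge0$ there is $r\in[g(F),1]$ with $(r,\beta(g(F))+\lambda)\in\Gamma$, and we can take $r=g(F)$ when $\lambda=0$. This gives (\ref{eq:Dc}).

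Let $(F_j,\sigma_j)\to(F,\sigma)\in K\times\M$, and let $(r_j,\lambda_j)$ be competitors in (\ref{def:D}) with bounded values. Then $(\lambda_j)$ is bounded. If $F\ne0$, this follows from $n(F)\ne0$. If $F=0$, then either $r_j\le\frac12$ and $\lambda_j\le\beta(\frac12)$, or the first term of (\ref{def:D}) controls $\lambda_j$ for large $j$. So a subsequence of $(r_j,\lambda_j)$ converges in $\Gamma$. This proves that the minimum is attained, that $D$ is lower semicontinuous, and the last assertion.

Finally, a competitor with $r>g(F)$ remains admissible for $F'$ near $F$, and a competitor with $r=g(F)$ can be replaced by $(g(F'),\beta(g(F')))$. Hence $D$ is upper semicontinuous. \findem

\gb {$\bullet$ \bf Step 2: A first subsolution}

\mb A \emph{subsolution} is a pair
$$u\in C((0,T),V)\cap C^1((0,T),H),\qquad\sigma\in C((0,T),L^1(\Omega,\M))$$
satisfying (\ref{eq:mom}), such that $\dot u$ is bounded in $H$, the strain $F=e(u)$ is continuous on $Q$, and $\sup_{J\times\Omega}g(F)<1$ for every compact $J\subset(0,T)$. Its balance $B_u$ is defined as above and is continuous on $(0,T)$.

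\begin{prop}\label{prop:sub}
For every $\eps>0$ there is a subsolution with $\sup_Qg(F)<1$ such that
$$\forall t\in(0,T),\qquad\int_\Omega c\big(F(t),\sigma(t)-\nabla W(F(t))\big)\le\eps,\qquad B_u(t)\le\eps,$$
and
$$\|u(t)-u_0\|_V+\|\dot u(t)-u_1\|+\|\sigma(t)-\nabla W(F(t))\|_1\xrightarrow[t\to0]{}0.$$
\end{prop}

\noindent The proof is given in Subsection \ref{sub:sub}. Since $F$ stays in a compact subset of $\Ko$, the function $B_u$ is bounded, and as $t\to0$ we also have $B_u(t)\to0$ and $\sigma(t)\to\nabla W(e(u_0))$ in $L^1$.

\gb {$\bullet$ \bf Step 3: Correction of a constant state}

\mb For $\Phi\in C_c^\infty(Q,\M)$, Equation (\ref{eq:mom}) is preserved by the change
$$(u,\sigma)\longmapsto(u+\Div\Phi,\ \sigma+\partial_t^2\Phi).$$
The triple $(\dot u,e(u),\sigma)$ is then increased by
$$Z[\Phi]=\big(\partial_t\Div\Phi,\ e(\Div\Phi),\ \partial_t^2\Phi\big).$$
For a unit vector $\xi\in\R^d$ and $S\in\M$, put $L_\xi S=(S\xi)\odot\xi$. If $s>0$, the plane wave $\Phi=sS\,\Theta(\xi\cdot x-t/\sqrt s)$ gives $Z[\Phi]=\Theta''\,w(S,\xi,s)$, where
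$$w(S,\xi,s)=(-\sqrt s\,S\xi,\ sL_\xi S,\ S).$$
We denote by $\Lambda$ the set of these vectors. It is stable under multiplication by real numbers.

\emph{Laminates} are the probability measures on $\R^m\times\M\times\M$ defined by the following induction. Dirac masses are laminates. If $\nu_1,\nu_2$ are laminates whose barycenters differ by an element of $\Lambda$, then $\theta\nu_1+(1-\theta)\nu_2$ is a laminate for $0<\theta<1$. Replacing an atom of a laminate by a laminate with that barycenter gives a laminate again.

A laminate is \emph{issued from} $(F,\sigma)$ if its barycenter is $(0,F,\sigma)$ and all its atoms $(v,F',\sigma')$ satisfy $F'\in\Ko$. We write $\E$ for the mean over the atoms. Every $(v,G,S)\in\Lambda$ satisfies $|v|^2=G:S$, so by induction
\begin{equation}\label{eq:virial}
\E|v|^2=\E\big[(F'-F):(\sigma'-\sigma)\big]\le\operatorname{diam}(K)\ \E|\sigma'-\sigma|.
\end{equation}

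\mb In the next two statements, $(X,Y)$ is either one of the following pairs of functions of $(F,\sigma)$:
$$\text{(I)}\quad X=c(F,\sigma-\nabla W(F)),\ \ Y=2|\sigma-\nabla W(F)|;\qquad\quad\text{(II)}\quad X=D(F,\sigma),\ \ Y=0.$$
The first pair will serve for the first correction, and the second pair for all the later ones.

\begin{prop}\label{prop:lam}
There is a constant $C_1$ with the following property. For all $(F,\sigma)\in\Ko\times\M$ and $\mu,\eta>0$, some laminate issued from $(F,\sigma)$ satisfies
\begin{gather*}
\E D(F',\sigma')<\eta,\qquad\E\big[\tfrac12|v|^2+W(F')-W(F)\big]>\mu,\\
\E\big[|v|^2+|F'-F|+|W(F')-W(F)|\big]<C_1(X+\mu),\qquad\E|\sigma'-\sigma|<C_1(X+\mu)+Y.
\end{gather*}
\end{prop}

\noindent The proof is given in Subsection \ref{sub:lam}. It is essential that $C_1$ does not depend on the distance from $F$ to $\partial K$.

\gb {$\bullet$ \bf Step 4: Correction of a subsolution}

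\mb For a subsolution, let $\mathcal X(t)$ and $\mathcal Y(t)$ be the integrals over $\Omega$ of $X(e(u),\sigma)$ and $Y(e(u),\sigma)$.

\begin{prop}\label{prop:step}
There is a constant $C_2\ge1$, depending only on $C_1$, with the following property. Let $(u,\sigma)$ be a subsolution with $\mathcal X$ bounded. Let $\mu,\eta:(0,T)\to(0,\infty)$ be bounded and continuous, with $\eta$ nondecreasing and $\eta\le\mu$. Then there is a subsolution $(u',\sigma')$ such that, at every $t\in(0,T)$,
\begin{gather}
\int_\Omega D(e(u'),\sigma')\le\eta,\qquad\mu\le B_{u'}-B_u\le C_2(\mathcal X+\mu),\label{eq:step1}\\
\|\dot u'-\dot u\|^2+\|e(u')-e(u)\|_1+\|W(e(u'))-W(e(u))\|_1\le C_2(\mathcal X+\mu),\label{eq:step2}\\
\|\sigma'-\sigma\|_1\le C_2(\mathcal X+\mu)+\mathcal Y.\label{eq:step3}
\end{gather}
\end{prop}

\noindent The proof is given in Subsection \ref{sub:step}.

\gb {$\bullet$ \bf Step 5: Iteration}

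\mb Put $\gamma=1/(4C_2)$ and fix $b_\infty\in(0,\eps]$. Let $(u^0,\sigma^0)$ be given by Proposition \ref{prop:sub} with the parameter $\gamma b_\infty/2$. Let $\mathcal X_0,\mathcal Y_0$ be its integrals for the pair (I). They tend to $0$ as $t\to0$. We choose $t_1>0$ as small as required in the theorem, and such that
\begin{equation}\label{eq:t1}
\|u^0(t_1)-u_0\|_V+\|\dot u^0(t_1)-u_1\|\le\eps/2,\qquad|B_{u^0}(t_1)|\le b_\infty.
\end{equation}
The functions $2B_{u^0}$ and $2\mathcal X_0/\gamma$ are at most $b_\infty$ and tend to $0$ at $t=0$. So they have a common continuous nondecreasing majorant $b$ with $b(0)=0$, $b>0$ on $(0,T)$ and $b=b_\infty$ on $[t_1,T)$. This function will be the energy balance of the solution.

We construct subsolutions $(u^j,\sigma^j)$ such that $\Delta_j=b-B_{u^j}$ satisfies
\begin{equation}\label{eq:ind}
2^{-j-1}b\le\Delta_j\le(1-\gamma)^j\Delta_0,\qquad\mathcal X_j\le\gamma\Delta_j,
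\end{equation}
where $\mathcal X_j$ refers to the pair (II) for $j\ge1$. This holds for $j=0$. Given $(u^j,\sigma^j)$, we apply Proposition \ref{prop:step} with $\mu=\gamma\Delta_j$ and $\eta=2^{-j-2}\gamma b$. Since $C_2(\mathcal X_j+\mu)\le\Delta_j/2$, (\ref{eq:step1}) gives
$$\tfrac12\Delta_j\le\Delta_{j+1}\le(1-\gamma)\Delta_j,\qquad\mathcal X_{j+1}\le\eta\le\gamma\Delta_{j+1}.$$
This is (\ref{eq:ind}) for $j+1$.

\gb {$\bullet$ \bf Step 6: Passage to the limit}

\mb The function $\Delta_0$ is bounded. By (\ref{eq:step2}), (\ref{eq:step3}) and (\ref{eq:ind}), the sequence $\dot u^j$ converges in $H$, and the sequences $e(u^j)$, $W(e(u^j))$ and $\sigma^j$ converge in $L^1$, uniformly in time and at a geometric rate. The strains are bounded, so $u^j$ also converges uniformly in $V$. The limit $(u,\sigma)$ is continuous on $(0,T)$ in these norms and satisfies (\ref{eq:mom}). Moreover
\begin{equation}\label{eq:close}
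\|u-u^0\|_V^2+\|\dot u-\dot u^0\|^2\le C\Delta_0,\qquad\|\sigma-\sigma^0\|_1\le C\Delta_0+\mathcal Y_0,
\end{equation}
with $C$ independent of $b_\infty$. The right-hand sides tend to $0$ as $t\to0$. Hence $(u,\dot u,\sigma)$ extends continuously to $t=0$, with the value $(u_0,u_1,\nabla W(e(u_0)))$.

Fix $t\in(0,T)$. Since the rates are geometric, we have almost everywhere in $\Omega$
$$(e(u^j),\sigma^j)\to(e(u),\sigma),\qquad D(e(u^j),\sigma^j)\to0.$$
Lemma \ref{lem:cD} gives $(e(u),\sigma)\in\mathcal G$, so $(u,\sigma)$ is a solution. By the continuity of $W$, the $L^1$ limit of $W(e(u^j))$ is $W(e(u))$. Therefore $B_u=\lim B_{u^j}=b$.

Finally $\Delta_0(t_1)\le2b_\infty$, so (\ref{eq:t1}) and (\ref{eq:close}) give the last estimate of Theorem \ref{thm} when $b_\infty$ is small. Different values of $b_\infty$ give different solutions. \findem

\section{Auxiliary results}\label{sec:aux}

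We begin with the directions in which the strain can oscillate. For every unit vector $\xi$ and every orthonormal basis $(\xi_i)$ of $\R^d$,
\begin{equation}\label{eq:L}
|L_\xi S|\le|S|,\qquad S:L_\xi S=|S\xi|^2,\qquad\sum_{i=1}^dL_{\xi_i}S=S.
\end{equation}
For $F\ne0$ we set $N(F)=n(F)/|n(F)|$. We let $N(0)$ be any one of these unit vectors.

\begin{lem}\label{lem:dir}
There are $c_0,\ell>0$, depending only on $d$ and $g$, such that the following holds.
\begin{itemize}
\item[(i)] For every $F\in\Ko$ there is a unit vector $\xi$ with $|N(F)\xi|^2\ge1/d$ such that $G=L_\xi N(F)$ satisfies
$$g(F+tG)\ge g(F)+c_0t\quad(t\ge0),\qquad g(F-\ell G)\le\max\{g(F),\tfrac34\}.$$
\item[(ii)] If $\frac12\le g(F)<1$, $|S|\le3$ and $S:N(F)\le-1$, then $g(F+\ell L_\xi S)\le1-c_0\ell/2$ for some unit vector $\xi$.
\item[(iii)] For almost every $S\in\M$, the vectors $L_\xi S$, $|\xi|=1$, span $\M$.
\end{itemize}
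\end{lem}

\dem Let $c_0=\min|\nabla g|/d>0$. By Taylor's formula, for $\ell$ small enough,
$$\tfrac12\le g(F)<1,\quad|G|\le3,\quad N(F):G\le-\tfrac1d\qquad\Longrightarrow\qquad g(F+\ell G)\le g(F)-\tfrac12c_0\ell.$$
Together with the last identity of (\ref{eq:L}), this gives (ii).

In (i), the vector $\xi$ exists by (\ref{eq:L}), and the lower bound is the subgradient inequality for $g$. The upper bound follows from the implication above if $g(F)\ge\frac12$, and from the smallness of $\ell$ otherwise.

For (iii), suppose that $G:L_\xi S=G\xi\cdot S\xi$ vanishes for all $\xi$. In the scalar case this forces $G=0$ when $S\neq0$. In the vector case it means $GS+SG=0$, which forces $G=0$ when the eigenvalues of $S$ satisfy $s_i+s_j\ne0$ for all $i,j$. \findem

\subsection{Construction of the first subsolution (Proposition \ref{prop:sub})}\label{sub:sub}

We use the following theorem of H.~Br\'ezis \cite[Theorem 3.6]{Brezis}. Let $\Psi:H\to[0,\infty]$ be convex and lower semicontinuous with dense domain, and let $v_0\in H$ and $p\in L^2((t',t''),H)$. Then there is $v\in C([t',t''],H)$, locally absolutely continuous on $(t',t'']$, with $v(t')=v_0$ and $p-\dot v\in\partial\Psi(v)$ almost everywhere.

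If $\Psi$ is sublinear, the inclusion means that $(p-\dot v,\varphi)\le\Psi(\varphi)$ for all $\varphi$, with equality for $\varphi=v$. In that case
\begin{equation}\label{eq:brezis}
\frac12\|v(t)\|^2+\int_{t'}^t\Psi(v)=\frac12\|v_0\|^2+\int_{t'}^t(p,v).
\end{equation}

\mb {\bf Proof of Proposition \ref{prop:sub}.} It is enough to obtain the estimates with a fixed multiple of $\eps$.

\mb {\bf $1-)$} The friction potential.\\
The set $\{c(F,\cdot)\le1\}$ is the convex hull of the unit ball and of the point $n(F)/(A(1-g(F)))$. Its support function is
$$|G|_F=\max\Big\{|G|,\ \frac{n(F):G}{A(1-g(F))}\Big\}.$$
For a measurable field $F$ with $\esssup g(F)<1$, we set
$$\Psi_F(\varphi)=\esssup_{x\in\Omega}|e(\varphi)(x)|_{F(x)}\quad(\varphi\in V),\qquad\Psi_F=+\infty\ \text{ on }H\setminus V.$$
This functional is sublinear, its domain is $V_\infty$, and $\Psi_F\ge\Psi_0=\|e(\cdot)\|_\infty$. Its sublevel sets are closed, bounded and convex in $V$, so it is lower semicontinuous on $H$.

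For a path $u$ we put
$$\mathcal F_u=f+\Div\nabla W(e(u)),\qquad\mathcal R_u=\mathcal F_u-\ddot u,$$
both with values in $V'$. We say that $u$ has \emph{error at most $\alpha>0$ at time $t$} if
\begin{equation}\label{eq:err}
\forall\varphi\in V_\infty,\qquad\langle\mathcal R_u(t),\varphi\rangle\le\alpha\,\Psi_{e(u(t))}(\varphi).
\end{equation}

\mb {\bf $2-)$} The initial layer.\\
Let $y$ solve $-\dot y\in\partial\Psi_0(y)$ on $[0,1]$ with $y(0)=u_1$. By (\ref{eq:brezis}), $\Psi_0(y)$ is integrable. So there is a continuous $a:(0,1]\to[1,\infty)$ with $a(0^+)=\infty$ and $\int_0^1a\,(1+\Psi_0(y))<\infty$. Let $s(t)$ be the inverse of $s\mapsto\int_0^sa$.

Choose also $P:(0,1]\to C_c^\infty(\Omega,\R^m)$ such that $P(t)\to f(0)+\Div\nabla W(e(u_0))$ in $V'$ as $t\to0$, and $\int_0^1\|P\|_{C^1}<\infty$. It suffices to use the terms of an approximating sequence on consecutive, sufficiently short, intervals accumulating at $0$. For small $t$ we define $u$ by
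$$u(0)=u_0,\qquad\dot u(t)=y(s(t))+\int_0^tP.$$
Then $\dot u$ is continuous in $H$ and $\|e(\dot u)\|_\infty$ is integrable, so $e(u)$ is continuous in $L^\infty$. For almost every $t$,
$$\langle\mathcal R_u(t),\varphi\rangle\le\Big(\frac1{a(s(t))}+|\Omega|^{1/2}\|\mathcal F_u(t)-P(t)\|_{V'}\Big)\Psi_0(\varphi).$$
Thus the error tends to $0$ with $t$. Put $\omega=1-g^2$. We fix $t^0\in(0,T)$ and $\omega_0>0$ such that, on $[0,t^0]$, the error is at most $\eps$, $B_u\le\eps$ and $\omega(e(u))\ge\omega_0$.

\mb {\bf $3-)$} Continuation up to time $2T$.\\
Set
$$L_*=\frac2\eps\Big(E_u(t^0)^{1/2}+\int_0^{2T}\|f\|\Big)^2,\qquad\omega_*=\omega_0e^{-4A(L_*+1)},\qquad K_*=\{\omega\ge\omega_*/2\}.$$
The set $K_*$ is convex and compact in $\Ko$. We choose $h\in(0,1]$ so small that, for $F,F'\in K_*$,
\begin{align}
|F-F'|\le h&\quad\Longrightarrow\quad|\nabla W(F)-\nabla W(F')|\le\frac\eps{4|\Omega|}\ \text{ and }\ |\cdot|_F\le2|\cdot|_{F'},\label{eq:h1}\\
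|G|_F\le l\le h&\quad\Longrightarrow\quad\omega(F+G)\ge e^{-4Al}\omega(F).\label{eq:h2}
\end{align}
The comparison of support functions in (\ref{eq:h1}) follows from (\ref{eq:c}). For (\ref{eq:h2}), note that $n$ is Lipschitz and $1-g\le\omega$, so that
$$\omega(F+G)\ge\omega(F)-2n(F):G-C|G|^2\ge(1-2Al)\,\omega(F)-Cl^2.$$

Suppose that $u$ is defined up to a time $t^j<2T$. Let $F_j=e(u(t^j))$, and choose $\Sigma_j\in C_c^\infty(\Omega,\M)$ with $\|\Sigma_j-\nabla W(F_j)\|_1\le\eps/4$. We continue $u$ with the velocity $v$ given by
$$\dot v+\eps\,\partial\Psi_{F_j}(v)\ni f+\Div\Sigma_j,\qquad v(t^j)=\dot u(t^j).$$
We stop at the first time $t^{j+1}$ at which $\int_{t^j}^t\Psi_{F_j}(v)=h$, or at $2T$ if this comes first. The accumulated length $L$ is defined by $L(t^0)=0$ and $\dot L=\Psi_{F_j}(v)$ on $(t^j,t^{j+1})$. We claim that, throughout the construction,
\begin{equation}\label{eq:claim}
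\omega(e(u(t)))\ge\omega_0e^{-4AL(t)},\qquad B_u(t)+\frac\eps2L(t)\le B_u(t^0),\qquad L(t)\le L_*.
\end{equation}

Assume this up to $t^j$ and let $t\in[t^j,t^{j+1}]$. By sublinearity,
$$|e(u(t))-F_j|_{F_j}\le L(t)-L(t^j)\le h\quad\text{a.e. in }\Omega.$$
So (\ref{eq:h2}) gives the first inequality, and $\omega(e(u(t)))\ge\omega_*$ because $L(t)\le L_*+1$. Then (\ref{eq:h1}) gives $\|\nabla W(e(u(t)))-\Sigma_j\|_1\le\eps/2$, and by (\ref{eq:brezis}),
$$\frac{d}{dt}B_u=-\eps\Psi_{F_j}(v)+\int_\Omega\big(\nabla W(e(u))-\Sigma_j\big):e(v)\le-\frac\eps2\Psi_{F_j}(v).$$
This is the second inequality. As $W\ge0$, it yields
$$\frac12\|\dot u(t)\|^2+\frac\eps2L(t)\le U(t):=E_u(t^0)+\int_{t^0}^t\|f\|\,\|\dot u\|.$$
Hence $\dot U\le\|f\|\sqrt{2U}$ and $U\le\eps L_*/2$, which is the third inequality.

Every interval but the last adds $h$ to $L$, so the time $2T$ is reached after at most $L_*/h+1$ intervals. We have obtained $u\in C^1([0,2T],H)$ with $e(u)\in C([0,2T],L^\infty)$, $\omega(e(u))\ge\omega_*$ and $B_u\le\eps$. On $(t^j,t^{j+1})$ we have $\langle\mathcal R_u,\varphi\rangle\le\frac32\eps\Psi_{F_j}(\varphi)$. By (\ref{eq:h1}), the error is at most $3\eps$ at almost every time. Applying (\ref{eq:err}) to $\pm\varphi$, we see that $(\dot u,\varphi)$ is Lipschitz in time for each $\varphi\in V_\infty$.

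\mb {\bf $4-)$} Regularization in time.\\
Let $\varrho$ be a smooth probability density with mean $1$, supported in a small neighborhood of $1$. For $t\in[0,T]$ we set
$$\tilde u(t)=u_0+\int\frac{u(st)-u_0}{s}\,\varrho(s)\,ds,\qquad\text{so that}\qquad\dot{\tilde u}(t)=\int\dot u(st)\varrho(s)\,ds.$$
This path has the same initial data as $u$ and belongs to $C^\infty((0,T],V)$. As the support of $\varrho$ shrinks, $\tilde F=e(\tilde u)$ tends to $e(u)$ in $L^\infty$ and $\dot{\tilde u}$ tends to $\dot u$ in $H$, uniformly in time. So we may assume that $B_{\tilde u}\le2\eps$, that $\tilde F$ takes values in $K_*$, and that $\|\tilde F(t)-e(u(st))\|_\infty\le h$ for $s$ in the support of $\varrho$. When tested against $V_\infty$,
$$\mathcal R_{\tilde u}(t)=\int\mathcal R_u(st)\,s\varrho(s)\,ds+\Big[\mathcal F_{\tilde u}(t)-\int\mathcal F_u(st)\,s\varrho(s)\,ds\Big].$$
The bracket is uniformly small in $V'$, and it tends to $0$ as $t\to0$ because $\int s\varrho=1$. Using (\ref{eq:h1}), we find that $\tilde u$ has error at most $\alpha(t)$ at every $t\in(0,T]$, for some continuous $\alpha$ with $0<\alpha\le7\eps$ and $\alpha(0^+)=0$.

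\mb {\bf $5-)$} The stress.\\
The Riesz theorem provides a bounded linear right inverse $\Pi:V'\to L^2(\Omega,\M)$ of $-\Div$. Fix $t\in(0,T]$ and consider the convex set
$$\mathcal C=\Big\{-\Div\tau,\ \ \tau\in L^2(\Omega,\M),\ \int_\Omega c(\tilde F(t),\tau)\le\alpha(t)\Big\}\subset V'.$$
Its support function on $V$ is $\alpha(t)\Psi_{\tilde F(t)}$. Indeed $\tau:G\le c(F,\tau)|G|_F$. For the converse, one takes for $\tau$ a multiple of $e(\varphi)/|e(\varphi)|$ or of $n(\tilde F)/(A(1-g(\tilde F)))$, on a set where the essential supremum is approached.

By (\ref{eq:err}) and the Hahn--Banach theorem, $\mathcal R_{\tilde u}(t)$ lies in the closure of $\mathcal C$. Correcting a nearby element by means of $\Pi$, we get $\tau_t\in L^2$ such that
\begin{equation}\label{eq:tau}
-\Div\tau_t=\mathcal R_{\tilde u}(t),\qquad\int_\Omega c(\tilde F(t),\tau_t)<2\alpha(t).
\end{equation}
The field $\tau_t+\Pi(\mathcal R_{\tilde u}(t')-\mathcal R_{\tilde u}(t))$ satisfies (\ref{eq:tau}) at the times $t'$ near $t$. Since $c(F,\cdot)$ is convex, a partition of unity in time gives $\tilde\tau\in C((0,T],L^2)$ satisfying (\ref{eq:tau}) at all times.

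\mb {\bf $6-)$} Regularization in space and end of the proof.\\
Extend $\tilde u$ by zero outside $\Omega$. By Korn's inequality in $L^p(\R^d)$ and Morrey's embedding, the functions $\tilde u(t)$ are uniformly H\"older continuous. Let $(\zeta_i)_{i\ge1}\subset C_c^\infty(Q)$ be a locally finite partition of unity, let $J_i$ be mollifiers in $x$, and put $\hat u=\sum_i\zeta_iJ_i\tilde u$. The strain
$$\hat F=e(\hat u)=\sum_i\zeta_iJ_i\tilde F+\sum_i(J_i\tilde u-\tilde u)\odot\nabla\zeta_i$$
is continuous on $Q$. The first sum takes values in $K_*$. The second is uniformly small if the radii of the $J_i$ are small enough. Then $\sup_Qg(\hat F)<1$.

Each term $\zeta_i(J_i\tilde u-\tilde u)$ has compact support in $Q$ and tends to $0$ in $C^2([0,T],V)$ with the radius of $J_i$. We can therefore bound $\hat u-\tilde u$ and its first two time derivatives, in $V$, by any prescribed positive continuous function of $t\in(0,T]$. Set
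$$\hat\tau=\tilde\tau+\Pi(\mathcal R_{\hat u}-\mathcal R_{\tilde u}),\qquad\hat\sigma=\nabla W(\hat F)+\hat\tau.$$
Then $(\hat u,\hat\sigma)$ is a subsolution. By (\ref{eq:c}), with a constant depending on $K_*$,
$$\int_\Omega c(\hat F,\hat\tau)\le2\alpha+C\|\hat F-\tilde F\|_2\|\tilde\tau\|_2+\|\hat\tau-\tilde\tau\|_1.$$
For a small enough prescribed function, this is at most $3\alpha(t)$, we have $B_{\hat u}\le3\eps$, and $(\hat u,\dot{\hat u})$ tends to $(u_0,u_1)$ as $t\to0$. Finally $\|\hat\tau(t)\|_1\le C\alpha(t)\to0$ by (\ref{eq:c}). \findem

\subsection{Construction of the laminates (Proposition \ref{prop:lam})}\label{sub:lam}

Think of a pair $(F,S)\in\Ko\times\M$ as a stress of total amount $S$, concentrated on a very small set where the strain is $F$. We allow two operations on such pairs:
\begin{itemize}
\item a \emph{splitting} replaces $(F,S)$ by the two pairs $(F,S')$ and $(F,S-S')$, for any $S'\in\M$;
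\item a \emph{drift} replaces $(F,S)$ by $(F+sL_\xi S,S)$, where $s>0$, $|\xi|=1$ and $F+sL_\xi S\in\Ko$.
\end{itemize}
A \emph{cascade} from $(F,S)$ is a finite family $(F_i,S_i)$ obtained by finitely many operations. For $\kappa\in[0,1]$ we define
$$\psi_\kappa(F,S)=\inf\sum_i\big(c(F_i,S_i)+\kappa|S_i|\big),$$
where the infimum is taken over all cascades from $(F,S)$.

\begin{lem}\label{lem:cascade}
For every $A\ge1$ there is $\kappa\in(0,\frac18]$ such that $\psi_\kappa(F,S)\le\frac14|S|$ on $\Ko\times\M$.
\end{lem}

\dem By its definition, $\psi_\kappa$ is sublinear in $S$, and
\begin{equation}\label{eq:psi}
0\le\psi_\kappa(F,S)\le c(F,S)+\kappa|S|,\qquad\psi_\kappa(F,S)\le\psi_\kappa(F+sL_\xi S,S).
\end{equation}
In particular it is $2$-Lipschitz in $S$. A given cascade can be translated slightly in $F$, so $\psi_\kappa$ is upper semicontinuous. Moreover $\psi_\kappa$ decreases pointwise to $\psi=\psi_0$ as $\kappa\downarrow0$.

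\mb {\bf Step 1}: We prove that $\psi=0$.

For fixed $S$ and $G\in\M$, let $\partial_G\psi$ be the distributional derivative of $\psi(\cdot,S)$ on $\Ko$ in the direction $G$. By (\ref{eq:psi}), each $\partial_{L_\xi S}\psi$ is a nonnegative measure. By (\ref{eq:L}), for every orthonormal basis,
\begin{equation}\label{eq:sum}
\partial_S\psi=\sum_{i=1}^d\partial_{L_{\xi_i}S}\psi\ge0.
\end{equation}
For $0<\delta<\frac14$ consider the Lipschitz cut-off $\chi_\delta=\min\{1,((1-g)/\delta-1)_+\}$. Its gradient equals $-\nabla g/\delta$ on the shell $K_\delta=\{\delta<1-g<2\delta\}$, whose measure is at most $C\delta$, and vanishes elsewhere. Hence
\begin{equation}\label{eq:flux}
\int_{|S|\le1}\langle\partial_S\psi,\chi_\delta\rangle\,dS=\frac1\delta\int_{K_\delta}|\nabla g(F)|\int_{|S|\le1}\psi(F,S)\ N(F):S\ dS\,dF.
\end{equation}
Let $F\in K_\delta$, $|S|\le1$ and $N(F):S>0$. The mirror image of $S$ in the hyperplane orthogonal to $N(F)$ is $S^*=S-\lambda n(F)$, with $0<\lambda\le C$. Therefore
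$$\psi(F,S)-\psi(F,S^*)\le\psi(F,\lambda n(F))\le c(F,\lambda n(F))\le CA\delta.$$
Pairing $S$ with $S^*$ shows that the inner integral in (\ref{eq:flux}) is at most $CA\delta$. The whole right-hand side is then at most $CA\delta$ as well.

Since $\chi_\delta$ increases to $1$ as $\delta\downarrow0$, it follows that $\partial_S\psi=0$ for almost every $S$. Every unit vector belongs to an orthonormal basis, so (\ref{eq:sum}) gives $\partial_{L_\xi S}\psi=0$ for all $\xi$. By Lemma \ref{lem:dir} (iii), for almost every $S$ the function $\psi(\cdot,S)$ is almost everywhere equal to a constant.

This constant is zero. Indeed, let $F_S\in\partial K$ maximize $F\mapsto S:F$ on $K$. Then $S$ is a nonnegative multiple of $n(F_S)$, so $c(F,S)\to0$ as $F\to F_S$.

For such an $S$, choose a basis $(L_{\xi_k}S)_k$ of $\M$. From any $F\in\Ko$, successive drifts reach all the points $F+\sum_ks_kL_{\xi_k}S$ with small $s_k>0$. These points fill an open set, so $\psi(F,S)=0$ by (\ref{eq:psi}). By continuity in $S$, the function $\psi$ vanishes identically.

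\mb {\bf Step 2}: We obtain a bound which is uniform up to $\partial K$.

Fix $\delta\le\min\{\frac12,c_0\ell/2\}$. Dini's theorem for upper semicontinuous functions gives
$$m_\kappa:=\sup\{\psi_\kappa(F,S),\ g(F)\le1-\delta,\ |S|=1\}\xrightarrow[\kappa\to0]{}0.$$
Let now $g(F)>1-\delta$ and $|S|=1$. We split $S$ into $2N(F)$ and $S'=S-2N(F)$. By Lemma \ref{lem:dir} (ii), one drift takes $(F,S')$ into $\{g\le1-\delta\}$. Thus
$$\psi_\kappa(F,S)\le CA\delta+2\kappa+3m_\kappa.$$
We conclude by choosing first $\delta$ and then $\kappa$ small enough. \findem

\mb We now reduce $D$ by a fixed factor. The size of the correction is measured by the distance
$$\rho=|F'-F|+|W(F')-W(F)|+|\sigma'-\sigma|$$
between $(F,\sigma)$ and $(F',\sigma')$.

\begin{lem}\label{lem:contr}
If $A$ is large enough, there are $q<1$ and $C>0$ such that every $(F,\sigma)\in\Ko\times\M$ admits a laminate issued from it with
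$$\E D(F',\sigma')\le q\,D(F,\sigma),\qquad\E\rho\le C\,D(F,\sigma).$$
\end{lem}

\dem Write $D_0=D(F,\sigma)$. If $D_0=0$ we take the Dirac mass. Otherwise let $(r,\lambda)$ be optimal in (\ref{def:D}), and put
$$\delta=r-g(F),\qquad R=\sigma-\nabla W_0(F)-\lambda n(F),\qquad\text{so that}\qquad D_0=A(1+\lambda)\delta+|R|.$$

\mb {\bf Case 1}: $A(1+\lambda)\delta\ge D_0/2$. We push the strain outwards.

Let $M$ be the Lipschitz constant of $g$, let $G=L_\xi N(F)$ be given by Lemma \ref{lem:dir} (i), and let $t=\delta/(2M)$. We write $F$ as the barycenter of $F_+=F+tG$ and $F_-=F-\ell G$. The weight of $F_-$ is at most $t/\ell$. We have
$$g(F)+c_0t\le g(F_+)<r,\qquad g(F_-)\le\max\{g(F),\tfrac34\}.$$
So the segment $[F_-,F_+]$ lies in $\Ko$. On this segment $\beta(g)\le\max\{\lambda,\beta(\frac34)\}$, hence $|\nabla W|\le C(1+\lambda)$. Using the competitor $(r,\lambda)$ at $F_+$ and (\ref{eq:Dc}) at $F_-$, we get
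\begin{align*}
D(F_+,\sigma)&\le A(1+\lambda)(\delta-c_0t)+|R|+C(1+\lambda)t,\\
D(F_-,\sigma)&\le|R|+C(1+\lambda),
\end{align*}
with $C$ independent of $A$. The mean of $D$ is therefore at most $D_0-(Ac_0-C')(1+\lambda)t$, where $C'$ is independent of $A$.

We now fix $A=\max\{1,2C'/c_0\}$. Then the mean of $D$ is at most $(1-\frac{c_0}{8M})D_0$, and the mean of $\rho$ is at most $C(1+\lambda)t\le CD_0$. The last two components of $w(N(F)/s,\xi,s)$ are $(G,N(F)/s)$, which tend to $(G,0)$ as $s\to\infty$. By continuity, a large $s$ gives a laminate with two atoms which satisfies the lemma with $q=1-\frac{c_0}{16M}$. Note that $q\ge\frac34$.

\mb {\bf Case 2}: $|R|>D_0/2$. We remove $R$ by a cascade.

Take $\kappa$ from Lemma \ref{lem:cascade} and set $\phi(F',\sigma')=D(F',\sigma')+\kappa\rho$, where $\rho$ is the distance to the fixed state $(F,\sigma)$. For $(P,S)\in\Ko\times\M$, let $h(P,S)$ be the infimum of $\E\phi$ over the laminates issued from $(P,S)$. Then $0\le h\le\phi$. A given laminate can be translated slightly, so $h$ is upper semicontinuous. By the definition of laminates, $h$ is convex in each direction $(sL_\xi S,S)$ with $s>0$. Letting $s\to0$ and using the upper semicontinuity, we see that $h(P,\cdot)$ is convex.

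The recession function $h^\infty(P,S)=\lim_{t\to\infty}h(P,tS)/t$ is thus sublinear in $S$. By (\ref{eq:Dc}),
$$h^\infty(P,S)\le c(P,S)+\kappa|S|.$$
We check that $h^\infty$ does not decrease under a drift. Let $G=sL_\xi S$ with $P+G\in\Ko$. For $t>0$ and small $\theta>0$, the directional convexity gives
$$h(P,tS)\le(1-\theta)\,h\Big(P-\frac\theta{1-\theta}G,\,0\Big)+\theta\,h\Big(P+G,\,\frac{tS}\theta\Big).$$
As $\theta\to0$ we obtain $h(P,tS)\le h(P,0)+t\,h^\infty(P+G,S)$. Dividing by $t\to\infty$ gives $h^\infty(P,S)\le h^\infty(P+G,S)$.

By induction along a cascade, these three properties imply $h^\infty\le\psi_\kappa$. Since $D(F,\sigma-R)\le D_0-|R|$, the convexity of $h(F,\cdot)$ now yields
$$h(F,\sigma)\le h(F,\sigma-R)+h^\infty(F,R)\le D_0-|R|+\kappa|R|+\tfrac14|R|<\tfrac34D_0.$$
So some laminate issued from $(F,\sigma)$ satisfies $\E[D(F',\sigma')+\kappa\rho]\le\frac34D_0$. \findem

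\mb {\bf Proof of Proposition \ref{prop:lam}.}\\
{\bf $1-)$} The pair (II).\\
We first inject kinetic energy. Let $N=N(F)$, let $\xi$ and $G$ be given by Lemma \ref{lem:dir} (i), and put $a=3d\mu/\ell$. For small $\theta>0$, the direction $w(-aN/\theta,\xi,\ell\theta/a)$ gives a laminate issued from $(F,\sigma)$ whose two atoms have the last components
$$\Big(F-(1-\theta)\ell G,\ \sigma-\frac{1-\theta}\theta aN\Big)\qquad\text{and}\qquad(F+\theta\ell G,\ \sigma+aN),$$
with weights $\theta$ and $1-\theta$. By (\ref{eq:virial}), $\E|v|^2=(1-\theta)a\ell|N\xi|^2>2\mu$. As $D$ is continuous and $1$-Lipschitz in $\sigma$, for small $\theta$ we also have
$$\E\rho\le3a,\qquad\E D(F',\sigma')\le D(F,\sigma)+3a.$$

We then apply Lemma \ref{lem:contr} to every atom, up to a translation in $v$, and repeat this finitely many times until $\E D<\eta$. By the triangle inequality,
$$\E\rho\le3a+\frac C{1-q}\big(D(F,\sigma)+3a\big).$$
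With (\ref{eq:virial}), this gives the two upper bounds. Splitting atoms does not decrease $\E|v|^2$, and $\E W(F')\ge W(F)$ by Jensen's inequality. This gives the lower bound.

\mb {\bf $2-)$} The pair (I).\\
Let $\tau=\sigma-\nabla W(F)$. We first split $(0,F,\sigma)$ in the direction $w(\tau/\theta,\xi,s)$, for any $\xi$, with weights $\theta$ and $1-\theta$. Then $\E|\sigma'-\sigma|\le2|\tau|$. As $s\to0$, the atoms tend to
$$(0,F,\nabla W(F)+\tau/\theta)\qquad\text{and}\qquad(0,F,\nabla W(F)).$$
By (\ref{eq:Dc}), if $\theta$ and then $s$ are small enough,
$$\E D(F',\sigma')\le c(F,\tau)+\mu,\qquad\E\big[|v|^2+|F'-F|+|W(F')-W(F)|\big]\le\mu.$$
We apply the first part to both atoms. The variances of $v$ add up, and the result follows with a larger $C_1$. \findem

\subsection{From laminates to subsolutions (Proposition \ref{prop:step})}\label{sub:step}

A \emph{cell} is a bounded open convex polytope $P\subset\R\times\R^d$ with no facet contained in a hyperplane $\{t=\text{const}\}$. We write $P_t$ for its slice at time $t$. A thin neighborhood of $\partial P$ meets every time slice in a set of uniformly small measure. This is what gives estimates at all times.

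\begin{lem}\label{lem:real}
Let $P$ be a cell, and let $\nu$ be a laminate with barycenter $0$ whose atoms lie in a bounded convex open set $O$. Let $\delta>0$, and let finitely many continuous functions $\phi$ on $\overline P\times\overline O$ be given. Then there is $\Phi\in C_c^\infty(P,\M)$ such that $Z[\Phi]$ takes values in $O$ and, for each $\phi$,
$$\sup_t\Big|\int_{P_t}\big(\phi(t,x,Z[\Phi])-\langle\nu,\phi(t,x,\cdot)\rangle\big)\,dx\Big|\le\delta.$$
\end{lem}

\dem We argue by induction on the construction of $\nu$, taking $\Phi=0$ for the Dirac mass. Let $\nu=\theta\nu_1+(1-\theta)\nu_2$, where $\nu_1,\nu_2$ have barycenters $Z_1=(1-\theta)w$ and $Z_2=-\theta w$, with $w=w(S,\xi,s)$.

Fix a small $\delta'>0$. Let $\Theta$ be smooth and $1$-periodic with $-\theta\le\Theta''\le1-\theta$, such that $\Theta''=1-\theta$ on an open interval $I_1$ of length $\theta-\delta'$, and $\Theta''=-\theta$ on an open interval $I_2$ of length $1-\theta-\delta'$. Let $P'\Subset P$ be a cell with $\sup_t|P_t\setminus P'_t|\le\delta'$, and let $\chi\in C_c^\infty(P,[0,1])$ be equal to $1$ on $P'$. With $y=\xi\cdot x-t/\sqrt s$, we put
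$$\Phi_k=k^{-2}s\,\chi\,\Theta(ky)\,S,\qquad\text{so that}\qquad Z[\Phi_k]=\chi\,\Theta''(ky)\,w+O(1/k).$$
For large $k$ this takes values in $O$. It is exactly equal to $Z_j$ on $P^j=P'\cap\{ky\in I_j+\mathbb Z\}$, which is a finite disjoint union of cells because $\xi\neq0$.

For a continuous function $h$ on $\overline P$, the functions $\mathbf 1_{P'_t}h(t,\cdot)$ form a compact subset of $L^1(\R^d)$. By the Riemann--Lebesgue lemma,
$$\int_{P^j_t}h\xrightarrow[k\to\infty]{}|I_j|\int_{P'_t}h\qquad\text{uniformly in }t.$$
We use this for $h=1$ and $h=\langle\nu_j,\phi\rangle$, and we fix $k$ so large that the errors are at most $\delta'$.

In each cell of $P^j$ we apply the induction hypothesis to $\nu_j$, $O$ and the functions $\phi$, translated by $-Z_j$, with tolerances whose sum is at most $\delta'$. We add the resulting potentials to $\Phi_k$. The slices of $P\setminus(P^1\cup P^2)$ have measure at most $C\delta'$, and the functions $\phi$ are bounded. So the total error is at most $C\delta'$, with $C$ independent of $\delta'$. \findem

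\mb {\bf Proof of Proposition \ref{prop:step}.}\\
Put $F=e(u)$, $\eta'=\eta/(T+4)$ and $\mu'=2\mu/|\Omega|$. By density and a partition of unity in time, there is $\bar\sigma\in C((0,T),L^1)$, continuous on $Q$, with $\|\bar\sigma-\sigma\|_1\le\eta'$. For $p\in Q$ and $Z=(v,G,S)$ we define, with all fields evaluated at $p$,
\begin{align*}
\phi_1&=D(F+G,\bar\sigma+S)-\eta'/|\Omega|,\\
\phi_2&=\mu'-\tfrac12|v|^2-W(F+G)+W(F),\\
\phi_3&=|v|^2+|G|+|W(F+G)-W(F)|-C_1\big(X(F,\bar\sigma)+\mu'\big),\\
\phi_4&=|S|-C_1\big(X(F,\bar\sigma)+\mu'\big)-Y(F,\bar\sigma).
\end{align*}

\mb {\bf $1-)$} Choice of the cells.\\
After a translation, Proposition \ref{prop:lam} gives for each $p\in Q$ a laminate $\nu_p$ with barycenter $0$ such that $\langle\nu_p,\phi_k(p,\cdot)\rangle<0$ for $k=1,\dots,4$. By continuity, these inequalities persist, with the same $\nu_p$, on an open ball $U_p$ centered at $p$. We take its radius at most $\frac12\operatorname{dist}(p,\partial Q)$. Shrinking $U_p$, we also find a bounded convex open set $O_p$ containing the atoms of $\nu_p$, such that $F+G$ stays in a compact subset of $\Ko$ on $U_p\times\overline{O_p}$.

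The images of the open dyadic cubes under the shear $(t,x)\mapsto(t+x_1,x)$ are cells. Among those whose closure lies in some $U_p$, consider the maximal ones. They are disjoint and their closures cover $Q$. By the Lebesgue number lemma, only finitely many of these closures meet a given compact subset of $Q$.

Cover $(0,T)$ by a locally finite family of compact intervals $J\subset(0,T)$. On $J\times\Omega$ we have $D(F,\bar\sigma)\le|\bar\sigma|+C_J$. Hence there is a compact set $\Omega_J\subset\Omega$ with
\begin{equation}\label{eq:layer}
\int_{\Omega\setminus\Omega_J}\big(D(F,\bar\sigma)+\mu'\big)\le\eta'\qquad\text{on }J.
\end{equation}
We keep the maximal cells whose closure meets some $J\times\Omega_J$, and we number them $P^1,P^2,\dots$ By the restriction on the radii, only finitely many of them lie above any compact subinterval of $(0,T)$.

\mb {\bf $2-)$} The new subsolution.\\
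In each $P^i$ we apply Lemma \ref{lem:real} to the corresponding $\nu_p$ and $O_p$, with the tolerance $2^{-i}\inf_{P^i}\eta'$. The test functions are $\phi_1,\dots,\phi_4$, together with $\dot u\cdot v$ and $f\cdot v$, whose means vanish. These last two are allowed because $O_p$ is bounded, and $\dot u$ and $f$ can be approximated by continuous functions in $L^2$, uniformly over the times of $P^i$.

Let $\Phi$ be the sum of the resulting potentials, and set
$$z=\Div\Phi,\qquad u'=u+z,\qquad\sigma'=\sigma+\partial_t^2\Phi.$$
Outside the cells we have $Z[\Phi]=0$, and so $\phi_k\le D(F,\bar\sigma)+\mu'$ there. With (\ref{eq:layer}), we obtain at every time
$$\int_\Omega\phi_k(t,x,Z[\Phi])\,dx\le2\eta'\quad(k=1,\dots,4),\qquad|(\dot u,\dot z)|\le\eta',\qquad|(f,\dot z)|\le\eta'.$$
The functions $D$, $X$ and $Y$ are $2$-Lipschitz in $\sigma$, and $D$ is $1$-Lipschitz. So the bound for $\phi_1$ gives $\int_\Omega D(e(u'),\sigma')\le4\eta'\le\eta$. Since $\eta\le\mu$, the bounds for $\phi_3$ and $\phi_4$ give (\ref{eq:step2}) and (\ref{eq:step3}). In particular $\dot u'$ is bounded in $H$, and $(u',\sigma')$ is a subsolution. Finally,
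$$B_{u'}-B_u=\frac12\|\dot z\|^2+\int_\Omega\big(W(e(u'))-W(F)\big)+(\dot u,\dot z)-\int_0^t(f,\dot z).$$
As $\eta'$ is nondecreasing, the last two terms are at most $(T+1)\eta'$ in absolute value. The bound for $\phi_2$ gives $B_{u'}-B_u\ge2\mu-(T+3)\eta'\ge\mu$, and the bound for $\phi_3$ gives the upper estimate in (\ref{eq:step1}). \findem

\section{Application to locking and strain-limiting materials}\label{sec:model}

\mb {\bf Locking materials}

\mb Let $\mathbb C$ be a symmetric nonnegative operator on $\M$, for instance an anisotropic elasticity tensor. The choice $\mathbb C=0$ describes a material which offers no resistance before it locks. With $\beta=0$ and $W_0(F)=\frac12\mathbb CF:F$, the constitutive law reads
$$\sigma=\mathbb Ce(u)+\lambda n(e(u)),\qquad g(e(u))\le1,\qquad\lambda\ge0,\qquad\lambda\big(1-g(e(u))\big)=0.$$
Our solutions also solve the problem in its classical form, as a variational inequality.

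\begin{cor}
Assume (\ref{A1}) and (\ref{A4}). Let $\mathcal K$ be the set of all $w\in C([0,T],V)\cap C^1([0,T],H)$ with $e(w)\in K$ almost everywhere. There is $u\in\mathcal K$ with $u(0)=u_0$ and $\dot u(0)=u_1$ such that, for all $w\in\mathcal K$,
$$\big[(\dot u,w-u)\big]_0^T+\int_0^T\Big(\int_\Omega\mathbb Ce(u):e(w-u)-(\dot u,\dot w-\dot u)-(f,w-u)\Big)dt\ge0.$$
\end{cor}

\dem Take a solution given by Theorem \ref{thm} and put $\varphi=w-u$. The increment of $(\dot u,\varphi)$ between $t$ and $t+h$ is
$$\big(\dot u(t+h),\varphi(t+h)-\varphi(t)\big)+\big(\dot u(t+h)-\dot u(t),\varphi(t)\big).$$
Since $\varphi(t)\in V_\infty$, (\ref{eq:mom}) gives
$$\frac d{dt}(\dot u,\varphi)=(\dot u,\dot\varphi)+(f,\varphi)-\int_\Omega\sigma:e(\varphi),$$
and the right-hand side is bounded. So the left-hand side of the inequality equals $-\int_Q\lambda n(e(u)):e(w-u)$. This is nonnegative because $K$ is convex. \findem

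\mb In the scalar case with $g=|\cdot|$ and $\mathbb C=\mathrm{Id}$, we obtain solutions of the wave equation with a gradient constraint,
$$\ddot u=\Div\big((1+\lambda)\nabla u\big)+f,\qquad|\nabla u|\le1,\qquad\lambda\ge0,\qquad\lambda(1-|\nabla u|)=0,$$
with a multiplier $\lambda=|\sigma-\nabla u|$ in $C([0,T],L^1(\Omega))$.

\gb {\bf Strain-limiting bodies}

\mb The prototype law of \cite{BMRS} is
\begin{equation}\label{eq:raj}
e(u)=\frac{\sigma}{(1+|\sigma|^a)^{1/a}},\qquad a>0.
\end{equation}
It is equivalent to $|e(u)|<1$ together with $\sigma=(1-|e(u)|^a)^{-1/a}e(u)$. This is our law with $g=|\cdot|$, $W_0=0$ and $\beta(r)=(1-r^a)^{-1/a}$, for which (\ref{A1})--(\ref{A3}) hold. Theorem \ref{thm} therefore gives the following result.

\begin{cor}
Let $d\ge1$, $a>0$, $f\in C([0,T],H)$, $u_1\in H$, and $u_0\in V$ with $\|e(u_0)\|_\infty<1$. The equation $\ddot u=\Div\sigma+f$ with the law (\ref{eq:raj}) has infinitely many solutions
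$$u\in C([0,T],V)\cap C^1([0,T],H),\qquad\sigma\in C([0,T],L^1(\Omega,\M))$$
with these initial data. They can be chosen with the energy properties stated in Theorem \ref{thm}.
\end{cor}

\begin{rem}
The smoothness of $\partial K$ provides the inward directions of Lemma \ref{lem:dir}. At a sharp vertex there may be no inward direction of the form $a\odot\xi$. Our proof does not cover such locking sets.
\end{rem}

\end{document}
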